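\documentclass[12pt]{iopart}

\begin{document}
\title{Sharp limits on $Z_2$-symmetry breaking in Gauss-Bonnet and Lovelock brane-world cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a cosmological brane between two asymptotically anti de Sitter spacetimes with different non-negative masses. We bound the effect of the asymmetry without approximation, for any spatial curvature and on either side of the horizon. Let $\delta$ be half the mass difference, expressed as dark radiation, divided by the matter density on the brane. On the $(-)$ branch of Gauss-Bonnet gravity the asymmetry raises $H^2+k/a^2$ by a fraction of at most $0.65\,\delta^{3/2}$, and the exponent is optimal. Except at very small coupling, we find the exact threshold in $\delta$ for accelerated expansion. On the $(+)$ branch the $Z_2$-breaking terms never dominate and the brane always decelerates, which rules out a proposed removal of the initial singularity. In Lovelock gravity of any order and dimension, with non-negative couplings about the vacuum, a radiation brane cannot accelerate unless $\delta>1$, and this constant is optimal. The maximal number of e-folds grows logarithmically with the dark radiation, with a coefficient that we determine.
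\end{abstract}

\maketitle

\section{Introduction}
In brane-world cosmology the observed universe is a hypersurface moving through a spacetime of higher dimension. The standard example is the Randall-Sundrum (RS) model \cite{RS}, in which an anti de Sitter (AdS) bulk gives four-dimensional gravity at low energy. At high energy the bulk action may contain higher powers of the curvature. The combinations that keep the field equations of second order are those of Lovelock \cite{Lovelock}. In five dimensions the only new one is the Gauss-Bonnet (GB) term
\begin{equation}
L_{GB}=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}.
\end{equation}
Its junction conditions and its $Z_2$-symmetric cosmology are well understood \cite{junction,CD,MSS}.

The $Z_2$-symmetry is an extra assumption, and it fails if the black holes on the two sides have different masses. In Einstein gravity this adds a term to the Friedmann equation that can imitate a cosmological constant during the radiation era \cite{DVDP,CU}. Asymmetric GB branes were applied to late-time acceleration in \cite{Padilla}, and shells without matter were solved in \cite{GGGW}.

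The closest work to ours is that of Konya \cite{Konya}, who obtained a cubic equation for $H^2$ on a GB brane with unequal masses and estimated the terms in its solution. On the $(-)$ branch he found that the nucleosynthesis bound prevents the $Z_2$-breaking terms from dominating, assuming a flat brane outside the horizon and a weak coupling, $\alpha<l^2/22$. On the $(+)$ branch he suggested that they can dominate and may remove the initial singularity.

We replace these estimates by exact inequalities. On the $(-)$ branch we drop all three assumptions, bound the size of the $Z_2$-breaking terms, and find when they can drive inflation. On the $(+)$ branch we show that neither suggested effect occurs. We then extend the obstruction to inflation to all Lovelock orders. The junction conditions needed there are known \cite{CEGG,Bueno,SYC}, and the new results are the bounds derived from them.

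Section 2 sets up the model and gives the Friedmann equation. Section 3 states the results, and section 4 summarizes them. The proofs are in the appendices.

\section{Field equations}
Two vacuum regions $\mathcal{M}_L$ and $\mathcal{M}_R$ are joined along a timelike 3-brane. Each has the Lagrangian $(R-2\Lambda+\alpha L_{GB})/2\kappa^2$ with the usual boundary term. We take $\alpha>0$ and $-3/(4\alpha)<\Lambda<0$.

\subsection{The bulk}
For a homogeneous and isotropic brane the metric on the side $i=L,R$ is \cite{BD,CD}
\begin{equation}
ds^2=-f_i\,dt_i^2+\frac{da^2}{f_i}+a^2d\Omega_k^2,\qquad f_i=k+\frac{a^2}{4\alpha}(1-s_i),
\end{equation}
where $k=0,\pm1$ and
\begin{equation}
s_i=\pm\sqrt{c^2+\frac{8\alpha\mu_i}{a^4}},\qquad c=\pm\sqrt{1+\frac43\alpha\Lambda}=1-\frac{4\alpha}{l^2}.
\end{equation}
Here $l$ is the AdS radius and $\mu_i$ is the mass parameter. The branches are named after the sign of the root in $f_i$. The $(-)$ branch has $s_i,c>0$ and $\alpha<l^2/4$. The $(+)$ branch has $s_i,c<0$ and $\alpha>l^2/4$. As in \cite{Konya}, both sides lie on the same branch and the masses are non-negative. We label the sides so that $\mu_L\ge\mu_R\ge0$.

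\subsection{The brane}
Let $a(\tau)$ be the scale factor as a function of proper time, and put
\begin{equation}
X=H^2+\frac{k}{a^2},\qquad H=\frac{\dot a}{a}.
\end{equation}
The brane has tension $\lambda$ and carries matter of density $\sigma>0$ and pressure $p\ge0$. The total density $\rho=\sigma+\lambda$ and total pressure $P=p-\lambda$ obey $\dot\rho=-3H(\rho+P)$. We assume a smooth embedding and exclude static branes, so an identity proved for $H\ne0$ holds at turning points by continuity.

Let $-\beta_i$ be the derivative of $\ln a$ along the unit normal pointing into $\mathcal{M}_i$. In the static chart $\beta_i=f_i\dot t_i/a$, but $\beta_i$ is also regular at a horizon. It may have either sign. The normalization of the velocity and the $(\tau,\tau)$ junction condition \cite{junction,Konya} read
\begin{equation}
\beta_i^2=X-\frac{s_i-1}{4\alpha},\qquad \sum_{i=L,R}\beta_i\left(3s_i+8\alpha\beta_i^2\right)=\kappa^2\rho. \label{junc}
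\end{equation}
The other junction conditions follow from these and energy conservation.

Rather than square (\ref{junc}), we use the variables
\begin{equation}
q=\beta_L+\beta_R,\qquad v=\frac{\beta_R-\beta_L}{2},\qquad S=\frac{s_L+s_R}{2}.
\end{equation}
Then $v$ drops out of the junction condition (see Appendix A.1), and (\ref{junc}) is equivalent to
\begin{eqnarray}
2\alpha q^3+3Sq=\kappa^2\rho, \label{cubic}\\
X=\frac{S-1}{4\alpha}+\frac{q^2}{4}+v^2,\qquad v=\frac{s_L-s_R}{8\alpha q}. \label{fried}
\end{eqnarray}
This is the Friedmann equation. For $\rho=0$ it reduces to the vacuum shell equation of \cite{GGGW}. The acceleration satisfies
\begin{equation}
(S+2\alpha q^2)\left(\frac{\ddot a}{a}+\frac{1}{4\alpha}\right)=\frac{c^2}{4\alpha}-\kappa^2P\,\frac{\beta_L\beta_R}{q}. \label{ray}
\end{equation}

For $\rho>0$, equation (\ref{cubic}) has exactly one positive root, and $q$ cannot pass through zero. On the $(-)$ branch there is no other real root. On the $(+)$ branch two negative roots appear when $\kappa^4\rho^2<2|S|^3/\alpha$. For them $2\alpha q^2<3|S|$ and $|qS|>\kappa^2\lambda/3$, so that $X<(|S|-2)/8\alpha+v^2$ with $v\to0$ as $a\to\infty$. Since $|S|\to|c|<1$, they cannot describe a standard late-time universe. We therefore take $q>0$.

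The four-dimensional cosmological constant vanishes when $q=2/l$ in vacuum, that is, when
\begin{equation}
\kappa^2\lambda=\frac2l\left(3-\frac{4\alpha}{l^2}\right). \label{tune}
\end{equation}
We assume this value. Other positive tensions are treated in Appendix A.1. At low energy
\begin{equation}
X\simeq\frac{\kappa^2}{3l(1+4\alpha/l^2)}\left[\sigma+\frac{3l(\mu_L+\mu_R)}{2\kappa^2a^4}\right],
\end{equation}
and the second term is the dark radiation. We measure the dark radiation and the asymmetry by
\begin{equation}
\bar\delta=\frac{3l(\mu_L+\mu_R)}{2\kappa^2\sigma a^4},\qquad \delta=\frac{3l(\mu_L-\mu_R)}{2\kappa^2\sigma a^4}\le\bar\delta. \label{delta}
\end{equation}
Both are constant for radiation, $\sigma=\gamma/a^4$. Otherwise they are evaluated at the time in question.

\section{The effect of broken $Z_2$-symmetry}
Let $X_0$ be the value of $X$ for a $Z_2$-symmetric brane with the same $a$, the same $\rho$ and the mean mass $(\mu_L+\mu_R)/2$. Then $X-X_0$ is the sum of all the $Z_2$-breaking terms in the Friedmann equation. Every statement below holds for each $k$ and does not depend on the position of the horizons.

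\subsection{The $(-)$ branch}
We begin with the size of these terms.

\medskip\noindent{\bf Result 1.} {\it For every $0<\alpha<l^2/4$ we have $X_0>0$ and
\begin{equation}
0\le\frac{X-X_0}{X_0}\le\frac{3\sqrt3}{8}\,\delta^{3/2}. \label{size}
\end{equation}
In a bound uniform in $\alpha$, the exponent $3/2$ is optimal both as $\delta\to0$ and as $\delta\to\infty$.}
\medskip

The nucleosynthesis bound used in \cite{Konya} is $\Delta g_*<2$ at $g_*=10.75$, which means $\bar\delta<0.19$. At fixed $g_*$, the $Z_2$-breaking terms therefore stay below $5.4\%$ of the symmetric ones throughout the radiation era. With conserved entropy $\bar\delta\propto g_*^{1/3}$. The full Standard Model plasma then has $\bar\delta<0.41$, and the fraction is below $18\%$.

Next we ask whether the asymmetry can produce inflation.

\medskip\noindent{\bf Result 2.} {\it Let $p\le\sigma/3$. Then $\ddot a<0$ whenever
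\begin{equation}
\delta\le\min\left\{\frac{l}{2\sqrt\alpha},\ \frac{16}{3}\right\}. \label{thr}
\end{equation}
Conversely, for each $\delta>l/(2\sqrt\alpha)$ there are masses $\mu_L>\mu_R\ge0$ for which a radiation brane has a period with $\ddot a>0$.}
\medskip

For $9l^2/1024\le\alpha<l^2/4$ the two parts meet. In this range a given mass difference can accelerate a radiation brane, for some value of the mean mass, if and only if
\begin{equation}
9\alpha(\mu_L-\mu_R)^2>\kappa^4\gamma^2. \label{exact}
\end{equation}
For every coupling the right-hand side of (\ref{thr}) exceeds one. Inflation thus needs more dark radiation than ordinary radiation, which nucleosynthesis excludes.

The same results restrict bounces. For $k\le0$ there are none, because $X>0$. For $k=1$ a bounce needs $\ddot a\ge0$, so (\ref{thr}) must fail.

\subsection{The $(+)$ branch}
The graviton is a ghost on this branch \cite{BD}, and we consider only the classical background. No bound on the dark radiation is needed here.

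\medskip\noindent{\bf Result 3.} {\it For all $\mu_L,\mu_R\ge0$ and all matter with $\sigma>0$ and $p\ge0$,
\begin{equation}
0<\frac34X_0\le X\le X_0,\qquad \ddot a<0. \label{plus}
\end{equation}}

The $Z_2$-breaking terms never dominate, and there is no inflation and no bounce. Since $a(\tau)$ is concave, an expanding brane is younger than $1/H$. A radiation brane starts at $a=0$, where $X\propto a^{-8/3}$ diverges.

This contradicts the suggestion in \cite{Konya} that $X$ becomes negative at small $a$, so that $a^6\ge8\mu\sqrt{2\alpha\mu}/\kappa^4\lambda^2$. Up to a numerical factor, that value of $a$ is where $2|S|^3/\alpha$ reaches $\kappa^4\lambda^2$. For $\rho\simeq\lambda$ the two negative roots of (\ref{cubic}) appear there, but the positive root passes through smoothly.

On both branches the proofs also give $|X-X_0|\le v^2=O(a^{-8})$ for large $a$. This confirms the late-time return to the symmetric form found in \cite{DVDP,Konya}.

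\subsection{Higher Lovelock orders}
Now let the bulk have dimension $n+1\ge4$ and obey Lovelock gravity of order $K$. Only orders with $2K\le n$ contribute to the field equations. The bulk solution is \cite{CEGG,Bueno}
\begin{equation}
f_i=k+a^2(l^{-2}-z_i),\qquad h(z_i)=\frac{\mu_i}{a^n},\qquad h(z)=\sum_{j=1}^Kc_jz^j,
\end{equation}
where $h$ is the characteristic polynomial expanded about the AdS vacuum. We assume $c_j\ge0$ and $c_1,c_K>0$, and take the root $z_i\ge0$. This class contains Einstein gravity and the $(-)$ branch above, for which $h=cz+2\alpha z^2$. It also contains every theory with $c_1>0$ whose other vacua all have real $z<0$.

With $Y=X+l^{-2}$, the junction condition is
\begin{equation}
\beta_i^2=Y-z_i,\qquad \int_{-\beta_L}^{\beta_R}h'(Y-u^2)\,du=\frac{\kappa^2\rho}{n-1}. \label{ljunc}
\end{equation}
For $k=1$ this is equations (3.7) and (3.8) of \cite{SYC}; see also \cite{CEGG,Bueno}. It holds for every $k$, because the $(\tau,\tau)$ condition contains only the spatial components of the extrinsic and intrinsic curvatures, which are fixed by $\beta_i$ and $X$. For GB gravity it reproduces (\ref{junc}).

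Energy conservation is now $\dot\rho=-(n-1)H(\rho+P)$. We tune $\lambda$ so that $\beta_L=\beta_R=1/l$ in vacuum. In (\ref{delta}) we replace $3/a^4$ by $(n-1)/a^n$, and $\bar\delta$ is again the ratio of dark radiation to matter.

\medskip\noindent{\bf Result 4.} {\it Equation (\ref{ljunc}) has exactly one solution for each $a$ and $\rho>0$. If $\ddot a\ge0$ at some time, then at that time $\beta_L<0<\beta_R$, $p>\lambda$, and
\begin{equation}
l^2\,\frac{\ddot a}{a}\le-1+(n-1)\,\delta^2\,\frac{\sigma^2(p-\lambda)}{(\sigma+\lambda)^3}. \label{acc}
\end{equation}
In particular, if $p\le\sigma/(n-1)$, the brane decelerates whenever $\delta\le1$. The constant $1$ cannot be increased for this class of theories.}
\medskip

The last statement follows from Result 2 with $\alpha\to l^2/4$. The condition $\beta_L<0$ says that $a$ increases away from the brane on the heavier side. A brane with the RS orientation, $\beta_L,\beta_R>0$, decelerates however large the masses are.

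Even a very large amount of dark radiation gives little inflation. Define
\begin{equation}
\nu_j=j\int_0^1(1-u^2)^{j-1}du.
\end{equation}
Then $\nu_1=1$, $\nu_2=4/3$, and $\nu_{j+1}/\nu_j=(2j+2)/(2j+1)>1$.

\medskip\noindent{\bf Result 5.} {\it If a radiation brane has $\ddot a\ge0$ at the scale factors $a_1$ and $a_2$, then
\begin{equation}
N=\ln\frac{a_2}{a_1}<\frac1n\ln\frac{(2\nu_K\bar\delta)^{2K-1}}{2(n-1)}. \label{efold}
\end{equation}
In each theory, a flat brane with $\mu_R=0$ accelerates for $\frac{2K-1}{n}\ln\bar\delta+O(1)$ e-folds as $\bar\delta\to\infty$. The coefficient of $\ln\bar\delta$ in (\ref{efold}) is therefore optimal.}
\medskip

In five-dimensional GB gravity (\ref{efold}) becomes $a_2/a_1<\frac43\bar\delta^{3/4}$. Sixty e-folds would need $\bar\delta>10^{34}$.

\section{Conclusions}
We have reduced the Friedmann equation of a GB brane with unequal bulk masses to (\ref{cubic}) and (\ref{fried}), and used it to bound the $Z_2$-breaking terms at all energies.

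On the $(-)$ branch their relative size is at most $0.65\,\delta^{3/2}$. For $\alpha\ge9l^2/1024$ the exact threshold for inflation is (\ref{exact}). For smaller $\alpha$ we have shown only that the threshold in $\delta$ lies between $16/3$ and $l/(2\sqrt\alpha)$.

On the $(+)$ branch the asymmetry lowers $H^2+k/a^2$ by at most a quarter, and the initial singularity remains. We do not claim that the numerical constants in (\ref{size}) and (\ref{plus}) are optimal.

At every Lovelock order with non-negative couplings about the vacuum, a radiation brane can inflate only if dark radiation exceeds ordinary radiation. The number of e-folds is then at most logarithmic in their ratio. Known ways to obtain an early inflation or a bounce lie outside our hypotheses. Examples are a negative bulk mass \cite{Maeda} and an infinite tower of quasi-topological terms \cite{SYC}, which violates $2K\le n$.

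\appendix
\section{Friedmann equation}
In both appendices we set $l=1$, with $n=4$ in this one, and write
\begin{equation}
\fl m_i=\frac{\mu_i}{a^n},\qquad (r,\ r_0,\ \varepsilon,\ \varpi)=\frac{\kappa^2}{n-1}(\rho,\ \lambda,\ \sigma,\ p),\qquad \xi=\frac{r_0}{r}.
\end{equation}
Thus $r=r_0+\varepsilon$, $0<\xi<1$, $m_L-m_R=2\delta\varepsilon$ and $m_L+m_R=2\bar\delta\varepsilon$. We also use
\begin{equation}
\frac{\ddot a}{a}=X+\frac12\frac{dX}{d\ln a}. \label{kin}
\end{equation}

\subsection{Derivation}
Put $\beta_{R,L}=q/2\pm v$ and $s_{L,R}=S\pm w$. The difference and the mean of the two equations for $\beta_i^2$ give $w=4\alpha qv$ and (\ref{fried}). Moreover
\begin{equation}
\sum_i\beta_is_i=qS-8\alpha qv^2,\qquad \sum_i\beta_i^3=\frac{q^3}{4}+3qv^2.
\end{equation}
The terms in $v$ cancel in (\ref{junc}), which leaves (\ref{cubic}). Each step is reversible, since $q\neq0$.

To obtain (\ref{ray}), write the junction condition as $r=\sum_i[\beta_i(1+4\alpha X)-\frac43\alpha\beta_i^3]$. Then
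\begin{equation}
dr=\sum_is_i\,d\beta_i+4\alpha q\,dX,\qquad 2s_i\beta_i\,d\beta_i=s_i\,dX-dm_i.
\end{equation}
Multiply the first equation by $2\beta_L\beta_R$, and use $\beta_Rs_L+\beta_Ls_R=qS+8\alpha qv^2$ and $\beta_L\beta_R=q^2/4-v^2$. This gives
\begin{equation}
q(S+2\alpha q^2)\,dX=2\beta_L\beta_R\,dr+\beta_R\,dm_L+\beta_L\,dm_R. \label{dX}
\end{equation}
Now $dr/d\ln a=-\kappa^2(\rho+P)$, $dm_i/d\ln a=-4m_i$, and
\begin{equation}
\beta_Rm_L+\beta_Lm_R=q\left[\frac{S^2-c^2}{8\alpha}+2\alpha q^2v^2+2Sv^2\right].
\end{equation}
Inserting these in (\ref{kin}), and eliminating $\rho$ and $X$ by (\ref{cubic}) and (\ref{fried}), yields (\ref{ray}).

To compare with the symmetric brane, fix $r$ and let $Q(s)$ be the positive root of $\frac23\alpha Q^3+sQ=r$. Define
\begin{equation}
G(s)=\frac{s-1}{4\alpha}+\frac{Q^2}{4},\qquad W(s)=s+2\alpha Q^2>0.
\end{equation}
Differentiation gives
\begin{equation}
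\frac{dQ}{ds}=-\frac QW,\qquad \frac{dG}{d(s^2)}=\frac{1}{8\alpha W},\qquad \frac{dW}{ds}=\frac{s-2\alpha Q^2}{s+2\alpha Q^2}. \label{der}
\end{equation}
We have $X=G(S)+v^2$ and $X_0=G(S_0)$, where $S_0$ has the sign of $S$ and $S_0^2=S^2+w^2$. Therefore
\begin{equation}
X-X_0=v^2\left(1-2\alpha q^2\langle W^{-1}\rangle\right), \label{diff}
\end{equation}
where the brackets denote the average over $S^2\le s^2\le S_0^2$, uniform in $s^2$. Non-negative masses imply
\begin{equation}
|w|\le|S|-|c|,\qquad |S_0|<\sqrt2\,|S|. \label{pos}
\end{equation}
Since $r>r_0$ we have $Q(c)>2$, and hence
\begin{equation}
X_0\ge G(S)\ge G(c)=\frac{Q(c)^2}{4}-1>0. \label{Gpos}
\end{equation}

If $\lambda>0$ is not tuned, let $q_0$ and $H_\infty^2$ be the vacuum values of $q$ and $X$. Then $X-H_\infty^2=(S-c)/4\alpha+(q^2-q_0^2)/4+v^2$. This expression and (\ref{cubic}) are unchanged when $\alpha$, $c$, $s_i$, $\mu_i$ and $\kappa^2$ are all multiplied by $(c+\alpha q_0^2)^{-1}>0$. The rescaled theory is tuned and has AdS radius $2/q_0$. Results 1--3 then apply to $X-H_\infty^2$, $X_0-H_\infty^2$ and $\ddot a/a-H_\infty^2$, with the rescaled parameters. On the $(+)$ branch the rescaled coupling obeys $1<4\alpha/l^2<3$, and the proof below covers this whole range.

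\subsection{The $(-)$ branch}
Here $4\alpha<1$ and $r_0=2(1-4\alpha/3)>4/3$. Put
\begin{equation}
\theta=\frac{2\alpha q^2}{S},\qquad T=1+\frac\theta3,\qquad d=qv=\frac{w}{4\alpha}.
\end{equation}
Equation (\ref{cubic}) and the identity $s_L^2-s_R^2=8\alpha(m_L-m_R)$ give
\begin{equation}
r=qST,\qquad Sd=\delta\varepsilon,\qquad v=\delta(1-\xi)T. \label{rel}
\end{equation}

\medskip\noindent{\it Proof of Result 1.} By (\ref{der}), $|dW/ds|<1$. For $S\le s\le S_0$ it follows that $S/2\le W(s)-2\alpha q^2\le2S$. Equation (\ref{diff}) then gives
\begin{equation}
\frac{v^2}{1+2\theta}\le X-X_0\le\frac{v^2}{1+\theta/2}. \label{two}
\end{equation}
Let $\bar z=(S-c)/4\alpha$, so that $d\le\bar z$ by (\ref{pos}). From (\ref{rel}),
\begin{equation}
v^2=(\delta\varepsilon)^{3/2}\,\frac{T^2\sqrt{Sd}}{r^2}\le(\delta\varepsilon)^{3/2}\,\frac{(1+\theta/2)^2\sqrt{S\bar z}}{r^2}.
\end{equation}
Writing $G=G(S)$, and using $4\alpha<1$ and $4\alpha\bar z<S$, we have
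\begin{equation}
\fl S\left(1+\frac\theta2\right)=1+4\alpha G\le1+G,\qquad \bar z\left(1+\frac\theta2\right)\le\bar z+\frac{q^2}{4}=1+G.
\end{equation}
Hence $X-X_0\le(\delta\varepsilon)^{3/2}(1+G)/r^2$.

Because $Q(c)>2$, the equation for $Q(c)$ implies $r\le r_0(Q(c)/2)^3$. With (\ref{Gpos}) this gives $1+G\ge\xi^{-2/3}$, and so
\begin{equation}
\frac{G}{1+G}\ge1-\xi^{2/3}\ge\frac23(1-\xi).
\end{equation}
Since $\varepsilon^{3/2}/r^2=(1-\xi)^{3/2}(\xi/r_0)^{1/2}$, we conclude that
\begin{equation}
X-X_0\le\frac32\sqrt{\frac{\xi(1-\xi)}{r_0}}\;\delta^{3/2}G\le\frac{3\sqrt3}{8}\,\delta^{3/2}X_0.
\end{equation}

To test the exponent, take $\mu_R=0$, fix $\varepsilon$, and let $\alpha\to1/4$. Then $S=\sqrt{\delta\varepsilon}$, $v=S/q$ and $\theta=q^2/2S$. As $\delta\to0$, both $q$ and $X_0$ have positive limits, and the lower bound in (\ref{two}) is asymptotic to $S^3/q^4$. As $\delta\to\infty$ we have $q\simeq r/S$, $\theta\to0$, $v^2\simeq S^4/r^2$ and $X_0\simeq\sqrt2S$. In both limits $(X-X_0)/X_0$ exceeds a positive constant times $S^3\propto\delta^{3/2}$.

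\medskip\noindent{\it Proof of Result 2.} For $v>0$ put $\omega=q/2v$. Using (\ref{rel}), equation (\ref{ray}) becomes
\begin{equation}
\fl 4\alpha\frac{\ddot a}{a}=-1+\frac{c^2}{S(1+\theta)}+4\alpha\delta^2(1-\xi)^2\,\frac{\kappa^2P}{r}\,\frac{T^3(1-\omega^2)}{1+\theta}. \label{ray2}
\end{equation}
Suppose that (\ref{thr}) holds and $\ddot a\ge0$. By the inequalities in Result 4, proved independently in Appendix B, $\beta_L<0$ and $P>0$. The first of these gives $v>0$ and $\omega<1$. The second, with $p\le\sigma/3$, gives $0<\kappa^2P/r\le1-4\xi$.

By (\ref{pos}), $\theta=\omega w/S<\omega$. Therefore
\begin{equation}
\frac{T^3(1-\omega^2)}{1+\theta}\le T^3(1-\theta)\le{\rm e}^\theta(1-\theta)\le1.
\end{equation}
Equation (\ref{rel}) also gives $1/S=2\omega\delta\xi(1-\xi)T^2/r_0$. Since $r_0>2c^2$ and $T^2<1+\theta$, we have $c^2/[S(1+\theta)]<\delta\xi(1-\xi)$. Using $4\alpha\delta^2\le1$ and $\delta\le16/3$, we find
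\begin{equation}
\fl 4\alpha\frac{\ddot a}{a}<-1+\frac{16}{3}\xi(1-\xi)+(1-\xi)^2(1-4\xi)=-\frac{\xi}{3}(2-3\xi)(1-4\xi)<0,
\end{equation}
which is a contradiction.

For the converse let $4\alpha\delta^2>1$ and take radiation, so that $\kappa^2P/r=1-4\xi$. Choose $a$ so small that $4\alpha\delta^2(1-\xi)^2(1-4\xi)>1$. Now increase both masses, keeping their difference fixed. Then $S\to\infty$, while $q$, $\theta$ and $\omega$ tend to zero, so the right-hand side of (\ref{ray2}) becomes positive. For $k\le0$ the brane passes through this value of $a$, because $X>0$ everywhere. For $k=1$ the chosen value is also allowed, since $X\to\infty$ as the masses grow.

\subsection{The $(+)$ branch}
{\it Proof of Result 3.} For $s<0$ the definition of $Q$ gives $2\alpha Q^2>3|s|$. By (\ref{der}), $Q$ increases with $|s|$ and $1<dW/d|s|<2$. For $s$ between $S$ and $S_0$ we obtain
\begin{equation}
W(S)\le W(s)\le W(S)+2(\sqrt2-1)|S|<2\alpha q^2.
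\end{equation}
Equation (\ref{diff}) then gives $0\le X_0-X\le v^2|S|/W(S)$. On the other hand, (\ref{der}), (\ref{pos}) and (\ref{Gpos}) give
\begin{equation}
X\ge G(S)>\frac{S^2-c^2}{8\alpha W(S)}\ge\frac{w^2}{8\alpha W(S)}=\frac{2\alpha q^2v^2}{W(S)}\ge\frac{3v^2|S|}{W(S)}.
\end{equation}
Hence $X>0$ and $X_0-X\le X/3$, which proves the first part.

Next, $|v|<|S|/4\alpha q<q/6$, so $0<\beta_L\beta_R\le q^2/4$. Also $-\kappa^2P\le3r_0$ and $W(S)=r/q+\frac43\alpha q^2$. Equation (\ref{ray}) now implies
\begin{equation}
4\alpha W(S)\frac{\ddot a}{a}<-\phi(q),\qquad \phi(q)=\frac{r_0}{q}+\frac43\alpha q^2-3\alpha r_0q-c^2.
\end{equation}
The function $\phi$ is convex. With $r_0=2(1-4\alpha/3)$ and $c=1-4\alpha$, one finds $\phi(2)=0$ and $\phi'(2)=(16\alpha^2-1)/2>0$. Since $q\ge Q(c)>2$, we have $\phi(q)>0$ and $\ddot a<0$.

\section{Lovelock gravity}
For $0\le z\le Y$ define
\begin{equation}
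F(Y,z)=\int_0^{\sqrt{Y-z}}h'(Y-u^2)\,du=\int_z^Y\frac{h'(t)\,dt}{2\sqrt{Y-t}},
\end{equation}
and let $F_j$ be the same function for $h=z^j$. Then
\begin{equation}
\Phi(Y)\equiv F(Y,0)=\sum_jc_j\nu_jY^{j-1/2},\qquad r_0=2\Phi(1).
\end{equation}
The assumptions on $h$ give $h'>0$, $h''\ge0$ and
\begin{equation}
h(z)\le zh'(z)\le\frac n2\,h(z)\qquad(z\ge0). \label{hineq}
\end{equation}

\subsection{Acceleration}
{\it Proof of Result 4.} Since $z_L\ge z_R$, we have $|\beta_L|\le|\beta_R|$, and $r>0$ forces $\beta_R>0$. Put $r_*=F(z_L,z_R)$. If $\beta_L\ge0$, then $r=F(Y,z_R)+F(Y,z_L)$, which increases strictly from $r_*$ to infinity as $Y$ increases from $z_L$. If $\beta_L<0$, then
\begin{equation}
r=\int_{z_R}^{z_L}\frac{h'(t)\,dt}{2\sqrt{Y-t}}, \label{shell}
\end{equation}
which decreases strictly from $r_*$ to zero. So there is exactly one solution, and $\beta_L<0$ precisely when $r<r_*$.

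\medskip\noindent$\bullet$ Case 1 ($\beta_L>0$). Here $2\Phi(Y)\ge r>2\Phi(1)$, so $Y>1$. Let $J=\sum_i\partial_YF(Y,z_i)>0$. Differentiating the junction condition gives $J\,dY=dr+\sum_idm_i/2\beta_i$. With (\ref{kin}) and $\varepsilon=\sum_{i,j}c_j[F_j(Y,z_i)-\nu_j]$, this becomes
\begin{equation}
J\,\frac{\ddot a}{a}=-\frac{n-1}{2}\,\varpi+\sum_{i,j}c_jB_j(z_i),
\end{equation}
where, with $\beta=\sqrt{Y-z}$,
\begin{equation}
B_j(z)=(Y-1)\,\partial_YF_j-\frac{n-1}{2}(F_j-\nu_j)-\frac{nz^j}{4\beta}.
\end{equation}
The function $F_j$ is homogeneous of degree $j-\frac12$, so $Y\partial_YF_j=(j-\frac12)F_j+jz^j/2\beta$. Hence
\begin{equation}
B_j=\left(j-\frac12\right)\nu_j-\partial_YF_j-\left(\frac n2-j\right)\left(F_j-\nu_j+\frac{z^j}{2\beta}\right).
\end{equation}
From the representation
\begin{equation}
F_j=\nu_jY^{j-1/2}-\int_0^z\frac{jt^{j-1}\,dt}{2\sqrt{Y-t}}
\end{equation}
we read off $F_j+z^j/2\beta\ge\nu_jY^{j-1/2}$ and $\partial_YF_j\ge(j-\frac12)\nu_jY^{j-3/2}$. Since $j\le n/2$, it follows that
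\begin{equation}
-\frac{B_j}{\nu_j}\ge\left(j-\frac12\right)\left(Y^{j-3/2}-1\right)+\left(\frac n2-j\right)\left(Y^{j-1/2}-1\right).
\end{equation}
For $j\ge2$ the right-hand side is positive. For $j=1$ it is at least $\frac12(Y^{-1/2}+Y^{1/2}-2)>0$, because $n\ge3$. Thus $\ddot a<0$.

\medskip\noindent$\bullet$ Case 2 ($\beta_L=0$). Differentiating $h(Y-\beta_L^2)=m_L$ gives $dY/d\ln a=-nh(Y)/h'(Y)$. By (\ref{kin}) and (\ref{hineq}), $\ddot a/a\le-1$.

\medskip\noindent$\bullet$ Case 3 ($\beta_L<0$). In what follows, integrals run over $|\beta_L|\le u\le\beta_R$, and $h$ and $h'$ are evaluated at $Y-u^2$. Put
\begin{equation}
I=\int\frac{h'}{2u^2}\,du,\qquad I_0=\int\frac{h}{2u^2}\,du.
\end{equation}
Differentiation of (\ref{shell}), and integration of $d(h/2u)/du$, give respectively
\begin{equation}
\fl dr=-I\,dY+\frac{dm_L}{2|\beta_L|}-\frac{dm_R}{2\beta_R},\qquad \frac{m_L}{2|\beta_L|}-\frac{m_R}{2\beta_R}=r+I_0.
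\end{equation}
Therefore
\begin{equation}
I\,\frac{\ddot a}{a}=(Y-1)I+\frac{n-1}{2}(\varepsilon+\varpi)-\frac n2(r+I_0). \label{exacc}
\end{equation}
By (\ref{hineq}), $\frac n2I_0\ge YI-r/2$, so that
\begin{equation}
\frac{\ddot a}{a}\le-1+\frac{(n-1)(\varpi-r_0)}{2I}. \label{pre}
\end{equation}
Thus $\ddot a\ge0$ requires $\varpi>r_0$, that is, $p>\lambda$.

Finally, $h'\,du/r$ is a probability measure, and its mean is
\begin{equation}
\bar u=\frac1r\int uh'\,du=\frac{m_L-m_R}{2r}=\frac{\delta\varepsilon}{r}. \label{ubar}
\end{equation}
Jensen's inequality for the convex function $u^{-2}$ gives $I\ge r/2\bar u^2$. Inserting this in (\ref{pre}) proves (\ref{acc}). If $p\le\sigma/(n-1)$ and $\delta\le1$, the right-hand side of (\ref{acc}) is negative, so $\ddot a\ge0$ is impossible.

\subsection{Number of e-folds}
{\it Proof of Result 5.} For radiation, $\varpi=\varepsilon/(n-1)$, $\varepsilon\propto a^{-n}$, and $\bar\delta$ is constant. Suppose that $\ddot a\ge0$. Result 4 gives $\varepsilon>(n-1)r_0$ and $r<r_*$. Hence
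\begin{equation}
\varepsilon<r<\Phi(z_L)\le\frac{\nu_Kh(z_L)}{\sqrt{z_L}}\le\frac{2\nu_K\bar\delta\,\varepsilon}{\sqrt{z_L}},
\end{equation}
and so $\sqrt{z_L}<2\nu_K\bar\delta$. Since $\Phi(z_L)>r_0>\Phi(1)$, we have $z_L>1$ and $\Phi(z_L)\le\Phi(1)z_L^{K-1/2}$. All acceleration is thus confined to the range
\begin{equation}
(n-1)r_0<\varepsilon<\frac{r_0}{2}(2\nu_K\bar\delta)^{2K-1},
\end{equation}
which proves (\ref{efold}).

For the lower bound take $k=0$, $\mu_R=0$ and $\delta=\bar\delta\ge4$, and consider
\begin{equation}
(2n-1)r_0\le\varepsilon\le\frac{h(\delta^2/2n)}{2\delta}. \label{range}
\end{equation}
In this range $\xi\le1/2n\le1/6$ and $z_L\le\delta^2/2n$. Also
\begin{equation}
r_*=\Phi(z_L)\ge\frac{h(z_L)}{\sqrt{z_L}}\ge2\sqrt{2n}\,\varepsilon>r,
\end{equation}
so Case 3 applies. For radiation (\ref{exacc}) reads $\ddot a/a=Y-1-n(r_0+I_0)/2I$. From $u^2\le Y$ we get $I\ge r/2Y$ and $Y\ge\bar u^2=\delta^2(1-\xi)^2>1$. From (\ref{hineq}) we get $I_0\le z_LI$. Therefore
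\begin{equation}
\frac{\ddot a}{a}\ge Y(1-n\xi)-1-\frac n2z_L\ge\frac{7}{72}\,\delta^2-1>0.
\end{equation}
The brane crosses the whole range (\ref{range}), because $H^2=Y-1>0$ there. The upper end of the range is at least $c_K\delta^{2K-1}/[2(2n)^K]$. The brane thus accelerates for at least $\frac{2K-1}{n}\ln\delta$ e-folds, up to an additive constant independent of $\delta$.

\end{document}
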